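\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,times}
\usepackage[margin=1.1in]{geometry}
\allowdisplaybreaks[3]

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Mbar}{\overline{\mathcal{M}}}
\newcommand{\Mtw}{\mathfrak{M}^{tw}_{g,n}}
\newcommand{\com}{\mathbb{C}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\sH}{\mathcal{H}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\fm}{\mathfrak{m}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Surj}{Surj}
\DeclareMathOperator{\Inj}{Inj}
\DeclareMathOperator{\age}{age}
\DeclareMathOperator{\rk}{rk}
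\DeclareMathOperator{\tr}{tr}
\def\<{\left\langle}
\def\>{\right\rangle}

\begin{document}

\title[Degree zero orbifold Gromov-Witten invariants]{On degree zero orbifold Gromov-Witten invariants with arbitrary genus and insertions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We evaluate all degree zero Gromov-Witten classes of a smooth proper Deligne-Mumford stack with projective coarse space. The answer is an explicit integral over a stack of surface group representations. In genus one we obtain a closed formula for every one-point invariant, and we sum the full descendant potential in terms of block Toeplitz determinants. Tseng's double inertia formulas are the case of genus one with a single non-stacky insertion. Twisted invariants are also treated.
\end{abstract}

\maketitle

\section{Introduction}
The ground field is $\com$, and cohomology has complex coefficients. Throughout, $\X$ is a smooth proper Deligne-Mumford stack whose coarse moduli space is projective, and $I\X$ is its inertia stack. Our conventions are those of \cite{AGV}: marked gerbes are not trivialized, $H^*(I\X)$ is identified with the cohomology of the rigidified inertia stack, and descendant classes come from coarse curves. For $2g-2+n>0$ and $\gamma_i\in H^*(I\X)$ put
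$$\Omega^\X_{g,n}(\gamma_1,...,\gamma_n):=\epsilon_*\Big(\prod_{i=1}^n ev_i^*\gamma_i\cap[\Mbar_{g,n}(\X,0)]^{vir}\Big)\in H^*(\Mbar_{g,n}),$$
where $\epsilon$ sends a stable map to its coarse domain. The degree zero invariants are
$$\<\tau_{a_1}(\gamma_1)...\tau_{a_n}(\gamma_n)\>^\X_{g,n,0}=\int_{\Mbar_{g,n}}\Omega^\X_{g,n}(\gamma_1,...,\gamma_n)\,\psi_1^{a_1}\cdots\psi_n^{a_n}.$$

A degree zero map to a stack can have monodromy, so these invariants are much richer than those of a variety. Confirming a conjecture of \cite{JT}, Tseng \cite{T1} proved that
\begin{equation}\label{tseng}
\<\tau_1(1)\>^\X_{1,1,0}=\frac1{24}\int_{II\X}c_{top},\qquad \<\tau_0(\gamma)\>^\X_{1,1,0}=-\frac1{24}\int_{II\X}\gamma\cup c_{top-1}
\end{equation}
for $\gamma\in H^2(\X)$. Here $II\X$ parametrizes objects of $\X$ with two commuting automorphisms. We omit evident pull-backs, and $c_{top}$, $c_{top-1}$ always refer to the tangent bundle of the stack of integration, with $c_{-1}=0$.

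The evaluations (\ref{tseng}) require the genus to be one, the number of markings to be one, and the marking to be non-stacky. In this paper we remove all three restrictions.

Let $\Pi_{g,n}$ be the fundamental group of an oriented surface $\Sigma_{g,n}$ of genus $g$ with $n$ punctures, and let $\sigma_1,...,\sigma_n$ be loops around the punctures. The role of $II\X$ is taken by the stack
$$I_{g,n}\X:=\{(x,\rho)\mid x\in Ob(\X),\ \rho\in\Hom(\Pi_{g,n},\Aut(x))\}.$$
It is smooth and proper. The group $\Pi_{g,n}$ acts on the pull-back of $T_\X$, with invariant part $T_{I_{g,n}\X}$. Let $N$ be the complementary summand. A loop $\sigma$ defines a map $ev_\sigma:I_{g,n}\X\to I\X$, $(x,\rho)\mapsto(x,\rho(\sigma))$.

If $\sigma$ acts with finite order on a vector bundle $V$, we write $x_j$ for the Chern roots of its eigenbundles, and $e^{2\pi\sqrt{-1}\theta_j}$, $0\le\theta_j<1$, for the corresponding eigenvalues. Put
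$$\age(\sigma):=\sum_j\theta_j,\qquad q(\sigma):=\sum_j\theta_j(1-\theta_j),\qquad \ell(\sigma):=\sum_j\theta_jx_j.$$

Our first result evaluates all one-point invariants in genus one. The stack $I_{1,1}\X$ consists of triples $(x,a,b)$ with $a,b\in\Aut(x)$ \emph{arbitrary}, and $\sigma:=\sigma_1=aba^{-1}b^{-1}$. Take $V=T_\X$. A commutator has determinant $1$, so $\age(\sigma)$ is an integer. Let $I^k\subset I_{1,1}\X$ be the open and closed locus where it equals $k$.

\begin{theorem}\label{thm:one}
For every $\gamma\in H^*(I\X)$ we have $\<\tau_k(\gamma)\>^\X_{1,1,0}=0$ for $k\geq2$, and
\begin{align*}
\<\tau_1(\gamma)\>^\X_{1,1,0}=&\ \frac1{24}\int_{I^0}ev_\sigma^*\gamma\cup c_{top},\\
\<\tau_0(\gamma)\>^\X_{1,1,0}=&-\frac1{24}\int_{I^0}ev_\sigma^*\gamma\cup c_{top-1}\\
&-\frac1{24}\int_{I^1}ev_\sigma^*\gamma\cup\Big(\ell(\sigma)\,c_{top-1}+\big(\rk N+\tfrac12q(\sigma)-6q(a)\big)c_{top}\Big).
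\end{align*}
\end{theorem}

If $\gamma$ is non-stacky, then $ev_\sigma^*\gamma$ is supported on $\{\sigma=1\}=II\X$ and we recover (\ref{tseng}).

The general formula needs more notation. For $V$ and $\sigma$ as above and a formal variable $s$, put $e_s(V):=\prod_j(s+x_j)$ and
\begin{equation}\label{Delta}
\Lambda_\sigma:=\prod_j(s+x_j)^{\theta_j},\qquad
\Delta_\sigma(z):=\exp\Big(\sum_{m\ge1}\sum_j\frac{(-1)^{m-1}B_{m+1}(\theta_j)}{m(m+1)}\frac{z^m}{(s+x_j)^m}\Big).
\end{equation}
Here $B_m$ are the Bernoulli polynomials, and powers of $s+x_j$ are expanded in $x_j/s$. For the identity element write $\log\Delta_1(z)=\sum_m d_mz^m$.

For a stable graph $\Gamma$ of type $(g,n)$ let $\xi_\Gamma:\Mbar_\Gamma\to\Mbar_{g,n}$ be the gluing map. Choose disjoint simple loops $\sigma_e$ on $\Sigma_{g,n}$, one for each edge $e$, whose contraction gives a curve with dual graph $\Gamma$. Let $\psi_e,\psi_e'$ be the cotangent classes of the two branches at the node $e$. Orient $\sigma_e$ so that it circles the node on the first branch in the sense in which $\sigma_i$ circles the $i$-th puncture. If $\Pi_{g,n}$ acts on $V$ through a finite group, define
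\begin{equation}\label{P}
\begin{split}
P_{g,n}(V):=&\ e_s(V)^{g-1}\exp\Big(-\sum_{m\geq 1}d_m\kappa_m\Big)\prod_{i=1}^n\Lambda_{\sigma_i}\Delta_{\sigma_i}(\psi_i)\\
&\times\sum_\Gamma\frac1{|\Aut\Gamma|}\,\xi_{\Gamma*}\prod_{e}\frac{1-\Delta_{\sigma_e}(\psi_e)\Delta_{\sigma_e^{-1}}(\psi_e')}{\psi_e+\psi_e'},
\end{split}
\end{equation}
where $\kappa_m$ is the push-forward of $\psi_{n+1}^{m+1}$ from $\Mbar_{g,n+1}$. Our main result is the following.

\begin{theorem}\label{thm:all}
For all $g,n$ with $2g-2+n>0$ and all $\gamma_1,...,\gamma_n\in H^*(I\X)$,
$$\Omega^\X_{g,n}(\gamma_1,...,\gamma_n)=\bigg(\int_{I_{g,n}\X}e_s(T_{I_{g,n}\X})\,P_{g,n}(T_\X)\prod_{i=1}^nev_{\sigma_i}^*\gamma_i\bigg)\bigg|_{s=0},$$
the integral being a polynomial in $s$. In particular these classes are tautological.
\end{theorem}

Thus every degree zero invariant is an explicit finite combination of $\psi$-integrals on moduli of stable curves and characteristic numbers of $I_{g,n}\X$. In genus one we can moreover sum over all graphs and all $n$ in closed form; we have no such summation for $g\geq 2$. Let $\bt(z)=\sum_kt_kz^k$ be a polynomial, of any fixed degree, whose coefficients are formal points of $H^*(I\X)$, with odd coordinates for odd classes. Put
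$$\F^\X_1(\bt):=\sum_{n\ge1}\frac1{n!}\<\bt(\psi),...,\bt(\psi)\>^\X_{1,n,0}.$$

For a finite group $H$ let $\X_H$ be the stack of pairs $(x,\iota)$ with $\iota:H\to\Aut(x)$ an injective homomorphism. On $\X_H$ there is an $H$-equivariant splitting $T_\X=T_{\X_H}\oplus N$, and each $h\in H$ gives a map $ev_h:\X_H\to I\X$. Let $R$ be the even part of $H^*(\X_H)[s^{\pm1/|H|}][[\bt]]$, and let $\fm\subset R$ be the ideal of series vanishing at $\bt=0$.

Given a subgroup $K\subset H$, let $A$ be the center of the group algebra $R[K]$. Elements of $A$ act on $A$ by multiplication, so they have traces and determinants in $R$. Form (\ref{Delta}) with $V=N$. Let $\Delta(z)$ be the operator on $A[[z]]$ which multiplies the coefficient of $h$ by $\Delta_h(z)$, and put
$$\tilde\bt(z):=\sum_{h\in K}\Lambda_h\,ev_h^*\bt(z)\cdot h.$$
There are unique $u\in\fm A$ and $w(z)=w_0+w_1z+...\in A[[z]]$ such that
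\begin{equation}\label{mirror}
\big[zJ(z)w(z)\big]_+=z-\tilde\bt(z),\qquad J(z)=\sum_{k\in\mathbb Z}J_kz^k:=\Delta(z)^{-1}e^{-u/z},
\end{equation}
where $[\ ]_+$ discards negative powers of $z$. Let $D_p:=\det(J_{k-l})_{0\le k,l<p}\in R$ be the block Toeplitz determinants of $J$. All these data depend on the pair $K\subset H$.

\begin{theorem}\label{thm:potential}
The $\fm$-adic limit $D:=\lim_pD_p$ exists, $D\equiv D_p$ modulo $\fm^{p+1}$, and
$$\F_1^\X(\bt)=-\frac1{24}\sum_H\bigg(\sum_{K\subset H}\frac{|K|\,\mu(K,H)}{|\Aut H|}\int_{\X_H}\Big(c_{top}\log\big(D^{12}\det w_0\big)+c_{top-1}\tr u\Big)\bigg)\bigg|_{s=0}.$$
Here $H$ runs over the finitely many isomorphism classes of groups with $\X_H\neq\emptyset$, and $\mu$ is the M\"obius function of the subgroup lattice. The coefficients of the sum over $K$ are polynomials in $s$.
\end{theorem}

We now discuss earlier work. For $(g,n)=(0,3)$, Theorem \ref{thm:all} amounts to the obstruction bundle formula of \cite{JKK}. Degree zero invariants of some weighted projective stacks are studied in \cite{JT}. Most other results that we know concern a single finite group $G$. Hurwitz-Hodge integrals are computable from Tseng's quantum Riemann-Roch theorem \cite{T2}, as explained by Zhou \cite{Z}, and Lan and Zong \cite{LZ} derive from that theorem a graph sum for the equivariant invariants of $[\com^r/G]$. Jarvis and Kimura \cite{JK2} compute the Hurwitz-Hodge bundle in $K$-theory. They point out that this describes the degree zero virtual class of a global quotient, and they propose the extension to general stacks as a problem. M\"obius inversion over subgroups is applied to Hodge integrals on admissible covers in \cite{LMN}. In genus one, Givental \cite{G} gives the differential of the potential of a semisimple theory. The degree zero theory of $\X$ is not semisimple when $\dim\X>0$, but each term of Theorem \ref{thm:potential} may be viewed as an integrated form of his formula. The limit $D$ is a formal Szeg\H{o}-Widom constant; such constants are related to tau functions in \cite{CW}.

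Our proof has a local and a global part. Section \ref{sec:BH} is local. It exponentiates the Riemann-Roch formula of \cite{C,T2} by the argument used for line bundles in \cite{JPPZ,TY}, and gives a cycle-valued form of the graph sums just mentioned. Section \ref{sec:general} is global. As in \cite{T1} we sort maps by their monodromy group $H$, which is now arbitrary. Using the universal map $BH\times\X_H\to\X$ we cover $\Mbar_{g,n}(\X,0)$ by products. This reduces the virtual class of any $\X$ to the local calculation, and proves Theorem \ref{thm:all}. Theorems \ref{thm:one} and \ref{thm:potential} are proved in Section \ref{sec:one}, and Section \ref{sec:twisted} deals with twisted invariants.

\section{Classifying stack case}\label{sec:BH}
In this Section $H$ is a fixed finite group and $2g-2+n>0$.

\subsection{Moduli stacks}
Let $\sH=\sH_{g,n}(H)\subset\Mbar_{g,n}(BH)$ be the open and closed substack of \emph{connected} admissible $H$-covers. By \cite[Section 3]{ACV}, it is smooth and proper, it is \'etale over the smooth stack $\Mtw$ of twisted curves, and $\epsilon:\sH\to\Mbar_{g,n}$ is flat, proper and quasi-finite. The map $\epsilon$ is ramified along the boundary: the smoothing parameter of a node with stabilizer of order $r$ pulls back to an $r$-th power.

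Put $\sH_\Gamma:=\sH\times_{\Mbar_{g,n}}\Mbar_\Gamma$, and denote its projections again by $\xi_\Gamma$ and $\epsilon$. Let $[\sH_\Gamma]$ be the flat pull-back of $[\Mbar_\Gamma]$, so that it includes the multiplicities $r$. The monodromy $h_i$ at the $i$-th marking and the monodromy $h_e$ at the first branch of $e$ are locally constant conjugacy classes on $\sH_\Gamma$. We fix the sense of loops so that monodromy agrees with the evaluation maps.

\begin{lemma}\label{degree}
For any function $\varphi$ of the conjugacy classes $h_i,h_e$,
$$\epsilon_*\big(\varphi(h_i,h_e)[\sH_\Gamma]\big)=\frac1{|H|}\sum_{\rho\in\Surj(\Pi_{g,n},H)}\varphi(\rho(\sigma_i),\rho(\sigma_e))\,[\Mbar_\Gamma].$$
\end{lemma}

\begin{proof}
Let $C$ be a general point of $\Mbar_\Gamma$, and let $S$ be a small polydisc carrying the universal deformation of $C$. Then $\sH\times_{\Mbar_{g,n}}S$ is a disjoint union of pieces, one for each cover of $C$, each proper, flat and quasi-finite over $S$. So the degree of the central fiber of a piece equals the degree of its fiber over a nearby smooth curve $C'$.

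Identify $C'$ minus its markings with $\Sigma_{g,n}$ so that the vanishing cycles are the $\sigma_e$. The whole fiber over $C'$ is then the groupoid $[\Surj(\Pi_{g,n},H)/H]$. The local model $[\{xy=t\}/\mu_r]$ of a twisted node shows that if $\rho$ lies in a given piece, then the central cover of that piece has monodromies $\rho(\sigma_i)$ and $\rho(\sigma_e)$. Summing over the pieces gives the formula.
\end{proof}

\subsection{Chern characters}
Let $\pi:\C\to\sH$ and $f:\C\to BH$ be the universal curve and map. For a representation $W$ of $H$ put $W_{g,n}:=R^\bullet\pi_*f^*W$. Let $\beta_m(h):=\sum_jB_m(\theta_j)/m!$, where the $\theta_j$ come from the action of $h$ on $W$. We use the following Grothendieck-Riemann-Roch formula, due to Chiodo \cite{C} for cyclic groups and to Tseng \cite[Section 7]{T2} in general; see also \cite{JK2}. We have
$$\rk W_{g,n}=(1-g)\dim W-\sum_i\age(h_i),$$
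and for $m\ge1$,
\begin{equation}\label{GRR}
\begin{split}
ch_m(W_{g,n})=&\ \beta_{m+1}(1)\kappa_m-\sum_{i=1}^n\beta_{m+1}(h_i)\psi_i^m\\
&+\sum_{\Gamma\text{ with one edge}}\frac1{|\Aut\Gamma|}\,\xi_{\Gamma*}\Big(\beta_{m+1}(h_e)\frac{\psi_e^m-(-\psi_e')^m}{\psi_e+\psi_e'}\cap[\sH_\Gamma]\Big).
\end{split}
\end{equation}
The classes $\kappa$ and $\psi$ are pulled back by $\epsilon$. The order of the node, which appears as a factor in the references, is here part of $[\sH_\Gamma]$.

For $m\geq2$ we have $B_m(1-\theta)=(-1)^mB_m(\theta)$ and $B_m(1)=B_m(0)$. So the last term of (\ref{GRR}) does not depend on the ordering of the branches, and
\begin{equation}\label{symmetry}
\Delta_{h^{-1}}(z)=\Delta_h(-z)^{-1}.
\end{equation}

\subsection{Computation}
Let $\Y$ be a smooth proper Deligne-Mumford stack, and let $V$ be a vector bundle on $\Y$ with a fiberwise linear $H$-action. Decompose $V=\bigoplus_WW\otimes V_W$ over the irreducible representations of $H$, and put
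$$V_{g,n}:=\sum_WW_{g,n}\boxtimes V_W\in K(\sH\times\Y).$$
Write $\rho^*V$ for $V$ with $\Pi_{g,n}$ acting through $\rho:\Pi_{g,n}\to H$.

\begin{proposition}\label{local}
For class functions $\alpha_1,...,\alpha_n:H\to H^*(\Y)$ we have, on $\Mbar_{g,n}\times\Y$,
$$\epsilon_*\Big(e_s(-V_{g,n})\prod_i\alpha_i(h_i)\Big)=\frac1{|H|}\sum_{\rho\in\Surj(\Pi_{g,n},H)}P_{g,n}(\rho^*V)\prod_i\alpha_i(\rho(\sigma_i)).$$
\end{proposition}

\begin{proof}
For a $K$-class $E$ and a line bundle $L$ with first Chern class $x$,
$$e_s(-E\boxtimes L)=(s+x)^{-\rk E}\exp\Big(\sum_{m\ge1}\frac{(-1)^m(m-1)!}{(s+x)^m}ch_m(E)\Big).$$
Apply the splitting principle to the bundles $V_W$, and use (\ref{GRR}) and (\ref{symmetry}). This gives
\begin{equation}\label{exp}
e_s(-V_{g,n})=e_s(V)^{g-1}\exp\Big(-\sum_md_m\kappa_m\Big)\prod_i\Lambda_{h_i}\Delta_{h_i}(\psi_i)\cdot\exp\Theta,
\end{equation}
where
$$\Theta:=\sum_{\Gamma\text{ with one edge}}\frac{\xi_{\Gamma*}(f_e\cap[\sH_\Gamma])}{|\Aut\Gamma|},\qquad f_e:=-\frac{\log\big(\Delta_{h_e}(\psi_e)\Delta_{h_e^{-1}}(\psi_e')\big)}{\psi_e+\psi_e'}.$$

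The boundary of $\Mbar_{g,n}$ has normal crossings, and the branch indexed by a node $e$ has normal class $-\psi_e-\psi_e'$. Since $\epsilon$ is flat, the excess intersection formula for boundary strata \cite[Appendix A]{GP} holds for the cycles $[\sH_\Gamma]$ and their open and closed parts. Thus the restriction of $\Theta$ to $\sH_\Gamma$ is the sum of two contributions. The first is $-\sum_e(\psi_e+\psi_e')f_e$, summed over the edges of $\Gamma$. The second is the divisor of curves with one further node $e$, weighted by $f_e$. Now put
$$Q(y):=\sum_\Gamma\frac1{|\Aut\Gamma|}\,\xi_{\Gamma*}\Big(\prod_eQ_e(y)\cap[\sH_\Gamma]\Big),\qquad Q_e(y):=\frac{1-\exp(-y(\psi_e+\psi_e')f_e)}{\psi_e+\psi_e'}.$$
We have $dQ_e/dy=-(\psi_e+\psi_e')f_eQ_e+f_e$. Summed over pairs $(\Gamma,e)$, these two terms give the two contributions to $\Theta\cdot Q$. Hence $dQ/dy=\Theta\cdot Q$. As $Q(0)=1$, we get $\exp\Theta=Q(1)$. Substitute this into (\ref{exp}) and apply Lemma \ref{degree} to each graph.
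\end{proof}

\section{General case}\label{sec:general}

\subsection{Moduli stacks}
By \cite[Lemma 2.2.3]{AV}, \'etale locally on its coarse space $\X$ is a quotient $[M/G]$ with $M$ smooth and $G$ finite. Over such a chart
$$\X_H=\Big[\Big(\coprod_{\iota\in\Inj(H,G)}M^{\iota(H)}\Big)\Big/G\Big].$$
So $\X_H$ is smooth and finite over $\X$, its tangent bundle is $(T_\X)^H$, and it is empty for all but finitely many $H$. The kernel of $\rho$ is locally constant on $I_{g,n}\X$. Factoring $\rho$ through its image therefore gives
\begin{equation}\label{decomp}
I_{g,n}\X=\coprod_H\big(\Surj(\Pi_{g,n},H)\times\X_H\big)\big/\Aut H,
\end{equation}
where $\Aut H$ acts freely on the first factor.

An object $(x,\iota)$ of $\X_H$ over a scheme $S$ is the same as a representable map $BH\times S\to\X$. Composing it with a stable map to $BH$ defines a morphism over $\Mtw$,
$$\Phi_H:\sH_{g,n}(H)\times\X_H\to\Mbar_{g,n}(\X,0).$$
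This morphism need not be representable.

\begin{proposition}\label{cover}
Each $\Phi_H$ is proper and \'etale, of degree $|\Aut H|/|H|$ over its image. The stack $\Mbar_{g,n}(\X,0)$ is the disjoint union of these images. In particular it is smooth over $\Mtw$.
\end{proposition}

\begin{proof}
The source is proper and the target is separated, so $\Phi_H$ is proper.

Consider a point of the source, given by a connected $H$-torsor $E\to\C$ and a pair $(x,\iota)$. Let $f:\C\to\X$ be its image. The source is smooth over $\Mtw$ with relative tangent space $(T_x\X)^H$, of dimension $d$ say. The relative tangent space of the target is
$$H^0(\C,f^*T_\X)=\big(H^0(E,\mathcal O_E)\otimes T_x\X\big)^H=(T_x\X)^H,$$
because $E$ is proper, connected and reduced. The differential of $\Phi_H$ sends a vector to the corresponding constant section, so it is an isomorphism.

Pass to a smooth chart of $\Mtw$ and to \'etale charts of the source and target over it. Let $O$, $O_{so}$, $O_{ta}$ be the three complete local rings. Lifting a basis of the relative cotangent space gives a surjection $O[[y_1,...,y_d]]\to O_{ta}$. Its composite with $O_{ta}\to O_{so}$ is an isomorphism by the previous paragraph. So both maps are isomorphisms, and $\Phi_H$ is \'etale.

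Now let $f:\C\to\X$ be any degree zero stable map over $\com$. Its coarse map is constant and $\C$ is reduced, so $f$ factors through the residual gerbe $BG\subset\X$ of a point $x$, where $G=\Aut(x)$. Thus $f$ corresponds to a $G$-orbit $\mathcal R\subset\Hom(\Pi,G)$, where $\Pi=\pi_1^{orb}(\C)$. With $\C$ and $x$ fixed, $\Phi_H$ is the composition functor
$$[\Surj(\Pi,H)/H]\times[\Inj(H,G)/G]\to[\Hom(\Pi,G)/G],$$
restricted to homomorphisms which are injective on the stabilizers of $\C$. So $f$ lies in the image exactly when its monodromy group is isomorphic to $H$. In that case each element of $\mathcal R$ has $|\Aut H|$ factorizations. The groupoid $[\mathcal R/G]$ has degree $|\mathcal R|/|G|$, and its preimage has degree $|\mathcal R||\Aut H|/(|H||G|)$. The ratio is $|\Aut H|/|H|$.
\end{proof}

\subsection{Obstruction theory}
The virtual class is defined by the obstruction theory $(R^\bullet\pi_*f^*T_\X)^\vee$ relative to $\Mtw$ \cite{AGV}. By Proposition \ref{cover} and \cite[Proposition 7.3]{BF}, the sheaf $R^1\pi_*f^*T_\X$ is locally free and the virtual class is its Euler class. Let $\mathrm{Ob}_H$ be its pull-back by $\Phi_H$. On the source of $\Phi_H$ the universal map factors through $BH\times\X_H$. Hence, in the notation of Section \ref{sec:BH} with $\Y=\X_H$,
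\begin{equation}\label{ob}
\mathrm{Ob}_H=T_{\X_H}-(T_\X)_{g,n}\in K(\sH_{g,n}(H)\times\X_H).
\end{equation}
Also $\Phi_H^*ev_i^*\gamma_i=ev_{h_i}^*\gamma_i$, since the two maps involved agree on coarse spaces. By Proposition \ref{cover},
\begin{equation}\label{sumH}
\Omega^\X_{g,n}(\gamma_1,...,\gamma_n)=\sum_H\frac{|H|}{|\Aut H|}\int_{\X_H}\epsilon_*\Big(e(\mathrm{Ob}_H)\prod_iev_{h_i}^*\gamma_i\Big).
\end{equation}

\subsection{Computation}
\begin{proof}[Proof of Theorem \ref{thm:all}]
Replace $e(\mathrm{Ob}_H)$ by $e_s(\mathrm{Ob}_H)$ in (\ref{sumH}). Since $\mathrm{Ob}_H$ is a vector bundle, the result is a polynomial in $s$ whose value at $0$ is $\Omega_{g,n}^\X(\gamma_1,...,\gamma_n)$. By (\ref{ob}) and Proposition \ref{local} this polynomial is
$$\sum_H\frac1{|\Aut H|}\sum_{\rho\in\Surj(\Pi_{g,n},H)}\int_{\X_H}e_s(T_{\X_H})P_{g,n}(\rho^*T_\X)\prod_iev_{\rho(\sigma_i)}^*\gamma_i.$$
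By (\ref{decomp}) this is the required integral over $I_{g,n}\X$.
\end{proof}

\begin{remark}
As a check, take $(g,n)=(2,0)$ and an isolated point of type $\frac13(1,1,1)$ on a threefold. Graphs with a separating edge are redundant here. Indeed, dividing every $\Delta_h$ by $\Delta_1$ extracts the factor $c(\mathbb E^\vee)^3$ at $s=1$, where $\mathbb E$ is the Hodge bundle, and makes edges with trivial monodromy vanish. Summed over the $80$ surjections to $\mathbb Z_3$, the remaining graphs with $0,1,2,3$ edges give $-\frac19,\frac7{18},-\frac13,\frac1{18}$. The total is zero. This agrees with the genus two invariant $\frac1{17280}$ of $[\com^3/\mathbb Z_3]$ in \cite{BC}, which equals the contribution $\frac13\cdot\frac1{5760}$ of the trivial cover.
\end{remark}

\section{Genus one}\label{sec:one}
Let $\lambda=c_1(\mathbb E)$ on $\Mbar_{1,n}$, so that $\lambda^2=0$. The splitting $T_\X=T_{\X_H}\oplus N$ writes $\mathrm{Ob}_H$ as the direct sum of $\mathbb E^\vee\boxtimes T_{\X_H}$ and a vector bundle of class $-N_{1,n}$. The first summand has Euler class $c_{top}-\lambda c_{top-1}$. We repeat the proof of Theorem \ref{thm:all}, introducing $s$ in the second summand only, and find
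\begin{equation}\label{genusone}
\Omega^\X_{1,n}(\gamma_1,...,\gamma_n)=\bigg(\int_{I_{1,n}\X}(c_{top}-\lambda c_{top-1})P_{1,n}(N)\prod_iev_{\sigma_i}^*\gamma_i\bigg)\bigg|_{s=0}.
\end{equation}
The contribution of each $H$ in (\ref{decomp}) is again a polynomial in $s$.

\subsection{One marked point}
\begin{proof}[Proof of Theorem \ref{thm:one}]
The quantities $\age$, $q$, $\ell$ are the same for $N$ as for $T_\X$. Give $s$ complex degree $1$. Over $I^k$ the class $P_{1,1}(N)$ is a Laurent polynomial in $s$, homogeneous of degree $k$. We may replace it in (\ref{genusone}) by its coefficient $p_k$ of $s^0$, which has degree $k$. The class $c_{top}-\lambda c_{top-1}$ has degree one less than the dimension of $\Mbar_{1,1}\times I^k$. So only $k=0,1$ contribute. Clearly $p_0=1$.

The $z$-linear term of $\Delta_h(z)$ is $b(h)z/2s$ up to higher powers of $1/s$, where
$$b(h):=\sum_jB_2(\theta_j)=\tfrac16\rk N-q(h).$$
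There is one graph with an edge. It has two automorphisms, and we may take $\sigma_e=a$. On $\Mbar_{1,1}$ we have $\psi_1=\kappa_1=\lambda$ and $\xi_{\Gamma*}1=24\lambda$. Hence (\ref{P}) gives
\begin{align*}
p_1&=\ell(\sigma)-\tfrac12b(1)\kappa_1+\tfrac12b(\sigma)\psi_1-\tfrac14b(a)\,\xi_{\Gamma*}1\\
&=\ell(\sigma)-\big(\rk N+\tfrac12q(\sigma)-6q(a)\big)\lambda.
\end{align*}
The Theorem now follows from $\int_{\Mbar_{1,1}}\lambda=1/24$, $\lambda^2=0$, and $\ell(\sigma)c_{top}=0$.
\end{proof}

\begin{remark}\hfill
\begin{enumerate}
\item At a point of a surface with stabilizer the quaternion group of order $8$ in $SL_2$, every non-commuting pair has $\rk N+\frac12q(\sigma)-6q(a)=2+\frac14-\frac94=0$. This is the vanishing expected for a symplectic surface.
\item Let $G\subset SL_3$ be the group of order $21$ generated by a cyclic permutation matrix and $h=\mathrm{diag}(\zeta,\zeta^2,\zeta^4)$, where $\zeta=e^{2\pi\sqrt{-1}/7}$. Let $\X=[\mathbb P(\com^3\oplus\com)/G]$, and let $1_h$ be the unit of the sector of $h$ at the origin. There are $168$ pairs $(a,b)$ with commutator conjugate to $h$. Of these, $42$ have $q(a)=\frac47$ and $126$ have $q(a)=\frac49$. Since $q(h)=\frac47$, we get $\<\tau_0(1_h)\>^\X_{1,1,0}=-\frac1{24}\cdot\frac{72}{21}=-\frac17$.
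\end{enumerate}
\end{remark}

\subsection{The potential}
Fix $K\subset H$ and use the notation preceding Theorem \ref{thm:potential}. Series in $z$ are taken in the $\fm$-adic completion of $A((z))$.

We first check that (\ref{mirror}) has a unique solution. Modulo $\fm$ it forces $w=\Delta_1(z)$. The linearization of its left side at this solution is
$$(\delta u,\delta w)\mapsto\Delta(z)^{-1}\big(z\,\delta w-\Delta_1(z)\,\delta u\big),$$
which is an isomorphism $A\oplus A[[z]]\to A[[z]]$. So (\ref{mirror}) can be solved uniquely, order by order in $\fm$.

For $i=0,1$ define
$$F_K^{(i)}:=\sum_{n\ge1}\frac1{n!\,|K|}\sum_{\rho\in\Hom(\Pi_{1,n},K)}\int_{\Mbar_{1,n}}\lambda^i\,P_{1,n}(\rho^*N)\prod_{j=1}^nev_{\rho(\sigma_j)}^*\bt(\psi_j)\in R.$$

\begin{proposition}\label{toeplitz}
The limit $D$ exists, $D\equiv D_p$ modulo $\fm^{p+1}$, and
$$F_K^{(0)}=-\frac1{24}\log\det w_0-\frac12\log D,\qquad F_K^{(1)}=\frac1{24}\tr u.$$
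\end{proposition}

\begin{proof}
\emph{Step 1: a Feynman sum.} Give $A$ the pairing $(\alpha,\beta):=\frac1{|K|}\sum_h\alpha(h)\beta(h^{-1})$. Homomorphisms $\rho$, weighted by $1/|K|$, count $K$-torsors on the surface. We cut the surface along the loops $\sigma_e$. Two boundary circles with monodromies $h$ and $h^{-1}$ can be glued in $|Z_K(h)|$ ways, and these numbers are the entries of the inverse pairing. So the sum over $\rho$ is the contraction along $\Gamma$ of the topological field theory $\omega$ of $BK$ \cite{JK1}, for which
$$\omega_{0,n}(\alpha_1,...,\alpha_n)=(\alpha_1\cdots\alpha_n,1),\qquad\omega_{1,n}(\alpha_1,...,\alpha_n)=\tr(\alpha_1\cdots\alpha_n).$$
By (\ref{symmetry}), the bivector on an edge corresponds under the pairing to the operator
\begin{equation}\label{edge}
\sum_{k,l\ge0}E_{kl}z^ky^l:=\frac{1-\Delta(z)\Delta(-y)^{-1}}{z+y},\qquad z=\psi_e,\ y=\psi'_e.
\end{equation}

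The classes $\kappa_m$ are additive over vertices. By \cite{KMZ}, the factor $\exp(-\sum d_m\kappa_m)$ at a vertex is obtained by adding any number of unordered extra legs, each carrying $\psi(1-\Delta_1(\psi))$. This series is divisible by $\psi^2$. So a vertex which would be unstable without its extra legs contributes zero for dimension reasons. Therefore $F_K^{(0)}$ is the sum over all stable genus one graphs with unordered legs, weighted by automorphisms, with vertices $\int\omega$, edges (\ref{edge}), and legs
$$\Delta(z)\tilde\bt(z)+z(1-\Delta_1(z))=z+\Delta(z)(\tilde\bt(z)-z).$$
At each order in $\fm$ only finitely many terms are non-zero.

\smallskip
\emph{Step 2: the vertices.} For $\bv=\sum v_kz^k\in A[[z]]$ with $v_0,v_1\in\fm A$, put
$$\mathcal G_g(\bv):=\sum_n\frac1{n!}\int_{\Mbar_{g,n}}\omega_{g,n}(\bv(\psi_1),...,\bv(\psi_n)).$$
Define $\mathcal G_1^\lambda$ in the same way with $\lambda$ inserted. Let $u\in\fm A$ be the solution of $u=\sum_kv_ku^k/k!$; it will be identified with the $u$ of (\ref{mirror}) in Step 4. Then
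\begin{equation}\label{point}
\begin{gathered}
\partial_{\alpha z^k}\partial_{\beta z^l}\mathcal G_0=(U_{lk}\alpha,\beta),\qquad U_{lk}:=\frac{u^{k+l+1}}{k!\,l!\,(k+l+1)},\\
\mathcal G_1=-\frac1{24}\tr\log\Big(1-\sum_kv_{k+1}\frac{u^k}{k!}\Big),\qquad\mathcal G_1^\lambda=\frac1{24}\tr u.
\end{gathered}
\end{equation}
For $K$ trivial, the formulas for $\mathcal G_0$ and $\mathcal G_1$ are classical \cite{DW,IZ}. The last formula then follows from the first, because $24\lambda$ is the push-forward of $[\Mbar_{0,n+2}]$. They hold for every $K$ because $\omega_{0,n}$ and $\omega_{1,n}$ are fixed linear functions of the product of their arguments in the commutative algebra $A$. By the dilaton equation $\mathcal G_0$ is homogeneous of degree two in $\bv-z$. Hence its gradient is $U(\bv-z)$.

\smallskip
\emph{Step 3: trees and cycles.} A genus one graph has a core, which is either a vertex of genus one or a cycle of vertices of genus zero. The rest consists of legs and rooted trees attached to the core. Let $\bv$ be the sum of all possible attachments. It is congruent to $z(1-\Delta_1(z))$ modulo $\fm$, so Step 2 applies to it. An attachment is either a leg, or an edge leading to a genus zero vertex with further attachments. Hence, with $M:=EU$,
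\begin{equation}\label{trees}
\bv-z=\Delta(\tilde\bt-z)+M(\bv-z).
\end{equation}

Cycles of length $m$ contribute $\tr(M^m)/2m$. The class $\lambda$ vanishes on graphs with a cycle, and on the other graphs it restricts to $\lambda$ at the core. So
\begin{equation}\label{loops}
F_K^{(0)}=\mathcal G_1(\bv)-\frac12\log\det(1-M),\qquad F_K^{(1)}=\mathcal G_1^\lambda(\bv).
\end{equation}
The block $M_{kl}$ is zero modulo $\fm^{l+1}$. Thus the traces and the determinant converge, and $\det(1-M)$ agrees modulo $\fm^{p+1}$ with the principal minor formed by the blocks with $k,l<p$.

\smallskip
\emph{Step 4: factorization of $1-M$.} Let $\alpha(z)\in A[[z]]$. We claim that
\begin{equation}\label{id1}
e^{-u/z}[e^{u/z}\alpha]_+=\alpha+\sum_{l\ge0}(U\alpha)_l(-z)^{-l-1}.
\end{equation}
It suffices to take $\alpha=z^k$ and to treat $u$ as a variable. The two sides agree at $u=0$, and both have $u$-derivative $-z^{-1}e^{-u/z}u^k/k!$. This proves the claim.

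Next, $\sum_ly^l(-z)^{-l-1}=-1/(z+y)$, and
$$\Big[\frac{\Delta(z)^{-1}}{z+y}\Big]_+=\frac{\Delta(z)^{-1}-\Delta(-y)^{-1}}{z+y}.$$
Comparing with (\ref{edge}), we get
\begin{equation}\label{id2}
\sum_kE_{kl}z^k=-\Delta(z)\big[\Delta(z)^{-1}(-z)^{-l-1}\big]_+.
\end{equation}
Together, (\ref{id1}) and (\ref{id2}) give
\begin{equation}\label{factor}
(1-M)\alpha=\Delta\cdot\big[J\cdot[e^{u/z}\alpha]_+\big]_+,\qquad J=\Delta^{-1}e^{-u/z}.
\end{equation}

Consider the series $[e^{u/z}(z-\bv)]_+$. Its constant term vanishes by the definition of $u$. So it equals $zw(z)$ for a series $w$ with $w_0=1-\sum_kv_{k+1}u^k/k!$. By (\ref{factor}), equation (\ref{trees}) becomes $[zJw]_+=z-\tilde\bt$. Thus $(u,w)$ is the solution of (\ref{mirror}), and $\mathcal G_1(\bv)=-\frac1{24}\log\det w_0$.

Finally, in the basis $1,z,z^2,...$, formula (\ref{factor}) writes $1-M$ as the product of a lower unitriangular block matrix, the matrix $(J_{k-l})_{k,l\geq0}$, and an upper unitriangular block matrix, in this order. So its $p$-th principal block minor is $D_p$. The Proposition now follows from (\ref{point}) and (\ref{loops}).
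\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:potential}]
Decompose (\ref{genusone}) according to (\ref{decomp}). By M\"obius inversion, a sum over $\Surj(\Pi_{1,n},H)$ equals $\sum_{K\subset H}\mu(K,H)$ times the corresponding sum over $\Hom(\Pi_{1,n},K)$. Hence
$$\F_1^\X(\bt)=\sum_H\bigg(\sum_{K\subset H}\frac{|K|\,\mu(K,H)}{|\Aut H|}\int_{\X_H}\big(c_{top}F_K^{(0)}-c_{top-1}F_K^{(1)}\big)\bigg)\bigg|_{s=0},$$
and the sum over $K$ has polynomial coefficients in $s$. Now apply Proposition \ref{toeplitz}.
\end{proof}

\section{Twisted invariants}\label{sec:twisted}
Some twisted invariants in genus one with one non-stacky marking are computed in \cite[Section 5]{T1}. The same three restrictions can be removed there.

Let $F$ be a vector bundle on $\X$. Let $\bc$ be the multiplicative class with $\bc(L)=\exp\phi(c_1(L))$ on line bundles, where $\phi$ is a power series whose coefficients are formal parameters. The twisted theory \cite{T2} is obtained by multiplying the virtual class by $\bc(R^\bullet\pi_*f^*F)$. With $x_j,\theta_j$ now attached to the action of $\sigma$ on $F$, put
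$$\Lambda_\sigma^\bc:=\exp\Big(-\sum_j\theta_j\phi(x_j)\Big),\qquad\Delta_\sigma^\bc(z):=\exp\Big(-\sum_{m\ge1}\sum_j\frac{B_{m+1}(\theta_j)}{(m+1)!}\phi^{(m)}(x_j)z^m\Big).$$

\begin{proposition}
Theorems \ref{thm:all} and \ref{thm:potential} hold for the $(\bc,F)$-twisted theory after the following changes. Replace $\Lambda_\sigma$ by $\Lambda_\sigma\Lambda_\sigma^\bc$. Replace $\Delta_\sigma$ by $\Delta_\sigma\Delta_\sigma^\bc$, also in the definition of $d_m$. Multiply $P_{g,n}$ by $\bc(F)^{1-g}$.
\end{proposition}

\begin{proof}
We have $\Phi_H^*R^\bullet\pi_*f^*F=F_{g,n}$ in the notation of Section \ref{sec:BH}. For a $K$-class $E$ and a line bundle $L$,
$$\log\bc(E\boxtimes L)=\sum_{m\ge0}\phi^{(m)}(c_1(L))\,ch_m(E).$$
By (\ref{GRR}), multiplying (\ref{exp}) by $\bc(F_{g,n})$ has exactly the effect of the stated changes. The extra factor does not involve $s$, so polynomiality in $s$ is unaffected. The remaining arguments use only that $\Lambda_h$ and $\Delta_h$ are class functions, that $\Delta_h(0)=1$, and that (\ref{symmetry}) holds. These properties are preserved.
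\end{proof}

\end{document}
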